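\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sh}{\mathsf h}
\newcommand{\se}{\mathsf e}
\newcommand{\dg}{{\mathsf d_\gamma}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Diam}{Diam}
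\DeclareMathOperator{\Cross}{Cross}

\title{Sharp volume growth for exponential metrics of\\ log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $h$ be a log-correlated Gaussian field on $\R^d$, let $\gamma\in(0,\sqrt{2d})$, and let $V$ be the Gaussian multiplicative chaos mass of the unit ball of a weak $\gamma$-exponential metric. We prove that $-\log\P[V>v]$ is of order $v$ when $d=2$, of order $v/\log v$ when $d=3$, and of order $v^{2/(d-1)}$ when $d\ge4$. For Liouville quantum gravity ($d=2$), Ang--Falconet--Sun (2020) had shown that $V$ has all moments; no bound was known for $d\ge3$. We also determine (1) the largest volume of a small metric ball, up to constants; and (2) an exact Hausdorff gauge for the metric in dimension $d\ge3$, whose Hausdorff measure is a constant multiple of the chaos. The main tool is a version with many centers of the shell independence lemma of Contreras Hip--Zhuang (2025).
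\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Exponential metrics and their volume measures}

Fix $d\ge2$ and $\gamma\in(0,\sqrt{2d})$. A \emph{whole-space log-correlated Gaussian field} (LGF) $h$ is a centered Gaussian generalized function on $\R^d$ with covariance $\log\frac1{|x-y|}$, specified up to an additive constant. We write $h_r(z)$ for its spherical averages. The field defines a random geometry, whose volume form is the \emph{Gaussian multiplicative chaos} $\mu_h=e^{\gamma h}dx$ \cite{Kah,RV}. For $d=2$ its distance function is the \emph{Liouville quantum gravity} (LQG) metric \cite{DDDF,GM}. For $d\ge3$, Ding, Gwynne and Zhuang \cite{DGZ} constructed distance functions as subsequential limits. Contreras Hip and Zhuang \cite{CZ} proved that these limits are \emph{weak $\gamma$-exponential metrics}.

Such a metric is a measurable assignment $\sh\mapsto D_\sh$ with the following properties whenever $\sh$ is an LGF plus a random continuous function; see \cite[Section 1.2]{CZ}.
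\begin{enumerate}
\item[I.] $D_\sh$ is a length metric which induces the Euclidean topology.
\item[II.] (Locality.) The internal metric $D_\sh(\cdot,\cdot;U)$ on an open set $U$ is determined by $\sh|_U$.
\item[III.] (Weyl scaling.) Almost surely, for all continuous $f$, the metric $D_{\sh+f}$ is obtained by weighting $D_\sh$-length by $e^{\xi f}$.
\item[IV.] The assignment commutes almost surely with each fixed translation.
\item[V.] For an LGF $h$, the metrics $r^{-\xi Q}e^{-\xi h_r(0)}D_h(r\cdot,r\cdot)$, $r>0$, are tight, and their limit points induce the Euclidean topology.
\end{enumerate}
Here
\[
Q=\frac d\gamma+\frac\gamma2>\sqrt{2d},\qquad \xi=\frac\gamma\dg,
\]
and $\dg\ge d$ is the Hausdorff dimension of the metric. The scaling factor in V and the value of the dimension are \cite[Theorem 1.6 and Corollary 1.9]{CZ}. We fix one such metric; for $d=2$ it may be the LQG metric. Let $\cB_r(x;D_\sh)$ denote its open balls.

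This paper determines how large the volume of a metric ball can be. The mass of a Euclidean ball has a power-law tail, but metric balls tend to avoid the regions where the field is large. For $d=2$, Ang, Falconet and Sun \cite{AFS} answered a question of Gwynne and Miller \cite{GM} by proving that $\mu_h(\cB_1(0;D_h))$ has all moments. They remark that their method bounds the $k$-th moment by $Ck^{ck^2}$, and they deduce that balls of radius $r$ have volume $r^{\dg+o(1)}$, locally uniformly. Precise moment estimates have been available only for the Brownian sphere ($d=2$, $\gamma=\sqrt{8/3}$), where Le Gall \cite{LG} obtained them from the Brownian snake. We are not aware of any estimate for the volume of metric balls when $d\ge3$.

\subsection{Volume of metric balls}

The answer is governed by the function
\begin{equation}\label{eq:Psi}
\Psi(k):=\begin{cases}k,& d=2,\\ k\log k,& d=3,\\ k^{(d-1)/2},& d\ge4,\end{cases}\qquad k\ge2.
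\end{equation}
It does not depend on $\gamma$. Our main result is the following.

\begin{theorem}\label{thm:tail}
Let $h$ be a whole-space LGF with $h_1(0)=0$, and let $V=\mu_h(\cB_1(0;D_h))$. There is $C>1$ such that for all $k\ge C$,
\[
\P[V>C\Psi(k)]\le e^{-k}\le\P[V>C^{-1}\Psi(k)].
\]
Consequently $\E[V^k]^{1/k}\asymp\Psi(k)$ as $k\to\infty$, and as $v\to\infty$,
\[
-\log\P[V>v]\asymp\begin{cases}v,& d=2,\\ v/\log v,& d=3,\\ v^{2/(d-1)},& d\ge4.\end{cases}
\]
\end{theorem}

In particular, $V$ has an exponential moment if and only if $d=2$. The same function describes the heaviest small balls.

\begin{theorem}\label{thm:uniform}
There is a deterministic $C>1$ with the following property. Let $\sh$ be a whole-space LGF plus a continuous function. Almost surely, for every nonempty bounded open set $U$,
\[
C^{-1}\le\limsup_{r\to0}\ \sup_{x\in U}\frac{\mu_\sh(\cB_r(x;D_\sh))}{r^\dg\,\Psi(\log r^{-1})}\le C.
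\]
\end{theorem}

For a gauge $\phi$, let $\mathcal H^\phi_\sh(A)$ be the limit as $\delta\to0$ of the infimum of $\sum_i\phi(\diam_\sh A_i)$ over countable covers of $A$ by sets of $D_\sh$-diameter $\diam_\sh A_i\le\delta$.

\begin{theorem}\label{thm:hausdorff}
Let $d\ge3$, and for small $r>0$ set
\[
\phi(r):=\begin{cases}r^\dg\,(\log\log r^{-1})(\log\log\log r^{-1}),& d=3,\\ r^\dg\,(\log\log r^{-1})^{(d-1)/2},& d\ge4.\end{cases}
\]
There is a deterministic $\kappa\in(0,\infty)$ such that, whenever $\sh$ is a whole-space LGF plus a continuous function, almost surely $\mathcal H_\sh^\phi=\kappa\mu_\sh$ as Borel measures.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:hausdorff} shows that the metric determines the volume measure for $d\ge3$. In the plane this was proved by Gwynne and Sung \cite{GS}, using Minkowski content and mating of trees. Our proof also applies to $d=2$ with the gauge $r^\dg\log\log r^{-1}$, which is the one found in \cite{LG} for the Brownian sphere. Thus the planar gauge is not the correct one in any higher dimension. We do not identify the constants in these theorems, and we do not study the lower tail of $V$.
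\end{remark}

\subsection{Proof strategy}

Informally, call a Euclidean cube a \emph{cell} if its diameter and its mass are both of order one. A unit ball has volume $v$ when it reaches about $v$ cells. One way to arrange this is a \emph{cliff}: the field drops steeply from a hypersurface lined with $L^{d-1}$ cells into a valley where all distances are short. For $d\ge4$, adding the linear function $Lx_1$ on a unit cube creates a cliff, at a Cameron--Martin cost of order $L^2$. For $d=3$ the slope can be shared among $\log L$ scales, which lowers the cost to $L^2/\log L$. For $d=2$ a logarithmic ridge costs only $L$. These constructions give the lower bounds. To show that nothing is cheaper we have to resolve three difficulties.

First, the event that many points are close in the metric depends on all scales of the field. The shell independence lemma \cite[Lemma 2.7]{CZ}, which extends the annulus independence of \cite{MQ,GMlocal}, decouples shells around one center. We prove a version for $k$ centers, using the white-noise decomposition (Lemma~\ref{lem:shell}). It shows that in a $k$-th moment the metric may be replaced by independent coin flips, at the cost of a factor $C^k$. Using crossing distances to constrain $k$-tuples goes back to \cite{AFS}. The comparison with coins is what gives the sharp dependence on $k$.

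Second, we need large deviations for the mass that survives the coin flips. The variational formula of Bou\'e and Dupuis \cite{BD}, familiar in constructive field theory from \cite{BG}, reduces this to a first moment under an adapted shift of bounded energy. We bound that first moment by a supermartingale argument (Lemma~\ref{lem:coins}).

Third, the supermartingale argument fails on cubes where the field is steep. We count these cubes by a deterministic stopping-time argument, in the spirit of the corona decompositions of \cite{DS} (Lemma~\ref{lem:steep}). This is where $\Psi$ appears.

Section~\ref{sec:prelim} collects the inputs. Section~\ref{sec:upper} proves the upper bound on volumes, Section~\ref{sec:lower} constructs cliffs, and Section~\ref{sec:proofs} deduces the three theorems.

\subsection{Basic notation}

\subsubsection*{Constants}
Constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $d$, $\gamma$, the metric, and the kernel $\mathfrak K$ fixed below. We often use that $\Psi(jk)\le j^d\Psi(k)$ for $j\ge1$.

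\subsubsection*{Cubes}
A \emph{cube of level $n\in\mathbb Z$} is a set $S=2^{-n}(z+[0,1)^d)$ with $z\in\mathbb Z^d$. It has side $\ell_S=2^{-n}$, center $x_S$, and $i$-th dyadic ancestor $S^{(i)}$, with $S^{(0)}=S$. We write $aS$ for the closed concentric cube of side $a\ell_S$, and $S^*:=22S$. Note that $S^*\subset(S^{(1)})^*$. For a $C^2$ function $f$, let
\[
\|f\|_S:=\max_{j=0,1,2}\ell_S^j\sup_{S^*}|\nabla^jf|,\qquad [f]_S:=\max_{j=1,2}\ell_S^j\sup_{100S}|\nabla^jf|.
\]
The oscillation of $f$ on a set $A$ is $\osc_Af=\sup_Af-\inf_Af$.

\section{Properties of the field and the metric}\label{sec:prelim}

In this section we fix the white-noise decomposition, state the estimates that we import, and record three Gaussian tools.

\subsection{White-noise decomposition}

Fix a smooth radial $\mathfrak K\ge0$, supported in the Euclidean unit ball, with $\int\mathfrak K^2=1$. Let $W$ be a white noise on $\R^d\times(0,\infty)$. For $m\in\mathbb Z$ and $m\le n\le\infty$, put
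\begin{equation}\label{eq:wn}
\fh_{m,n}(x):=\int_{2^{-n}}^{2^{-m}}\int_{\R^d}\mathfrak K\Big(\frac{x-y}t\Big)t^{-\frac{d+1}2}\,W(dy,dt).
\end{equation}
For finite $n$ this is a smooth stationary field of variance $(n-m)\log2$. The same integral over all $t>0$ is an LGF modulo constants \cite[Section 4.1.1]{DRSV}. We realize $h$, with $h_1(0)=0$, in this way. Then $g_m:=h-\fh_{m,\infty}$ is smooth, and $\nabla g_m$ is independent of $\fh_{m,\infty}$. In particular $D_{\fh_{m,\infty}}$ is defined.

By scaling and the Borell--TIS inequality, uniformly over $m\le n$ and cubes $S$ of level $n$,
\begin{equation}\label{eq:tails}
\P\big[[\fh_{m,n}]_S+[g_n]_S+\|\fh_{n,n+1}\|_S>t\big]\le Ce^{-ct^2}.
\end{equation}
A direct computation gives
\begin{equation}\label{eq:incr}
\operatorname{Var}(\fh_{m,n}(x)-\fh_{m,n}(x'))\le C\log(2+2^n|x-x'|).
\end{equation}
A union bound using \eqref{eq:tails} shows that for bounded $U$, almost surely,
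\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\frac{\sup_U\fh_{m,n}}{n\log2}\le\sqrt{2d}<Q.
\end{equation}

For $\sh=\fh_{m,\infty}+f$ with $f$ continuous, we define the chaos as the almost sure vague limit
\[
\mu_\sh:=\lim_{n\to\infty}2^{-n\gamma^2/2}e^{\gamma(\fh_{m,n}+f)}\,dx .
\]
The usual regularizations give a deterministic multiple of this measure \cite{RV,Sha}. It charges every open set and no boundary of a cube.

Let $\cF_n$ be generated by the noise with $2^{-n}<t<1$. Write $\mu:=\mu_{\fh_{0,\infty}}$ and $\mu_n:=2^{-n\gamma^2/2}e^{\gamma\fh_{0,n}}dx$. Then $\mu_n=\E[\mu\mid\cF_n]$. For $\cF_n$-measurable $F\ge0$, the Cameron--Martin theorem gives
\begin{equation}\label{eq:tilt}
\E[\mu_n(S)F]=\int_S\E^x[F]\,dx.
\end{equation}
Under $\P^x$, the fields $\fh_{i,j}$ with $0\le i<j\le n$ are shifted by the deterministic functions $\rho^x_{i,j}:=\gamma\operatorname{Cov}(\fh_{i,j}(x),\fh_{i,j}(\cdot))$. These satisfy
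\begin{equation}\label{eq:rho}
|\nabla^q\rho^x_{i,j}(z)|\le C(2^{-j}+|z-x|)^{-q},\qquad q=1,2.
\end{equation}

\subsection{Estimates for distances}

Apart from I--V, the following are the only facts about the metric that we use. They are Propositions 4.7 and 4.11 and Theorem 1.7 of \cite{CZ}. For the LQG metric, see \cite{DFGPS}.

\begin{prop}[\cite{CZ}]\label{prop:input}
Let $K_1,K_2$ be disjoint connected compact sets which are not singletons, let $U\supset K_1$ be open, and put $\lambda_r=r^{\xi Q}e^{\xi h_r(0)}$.
\begin{enumerate}
\item Each negative moment of $\lambda_r^{-1}D_h(rK_1,rK_2)$ is bounded uniformly in $r>0$.
\item For $0<p<2d\dg/\gamma^2$, the $p$-th moment of $\lambda_r^{-1}\sup_{x,y\in rK_1}D_h(x,y;rU)$ is bounded uniformly in $r>0$.
\item Almost surely, the identity map from $(\R^d,D_h)$ to Euclidean space is locally H\"older continuous with a deterministic exponent.
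\end{enumerate}
\end{prop}

For a cube $S$ of level $n$ and side $\ell$, define
\begin{gather*}
\Vol(S):=\ell^{-\gamma Q}\mu_{\fh_{n,\infty}}(S),\qquad
\Diam(S):=\ell^{-\xi Q}\sup_{x,y\in\overline S}D_{\fh_{n,\infty}}(x,y;\operatorname{int}3S),\\
\Cross(S):=\ell^{-\xi Q}D_{\fh_{n,\infty}}(\partial(20S),\partial(22S)).
\end{gather*}
The law of $\Vol(S)$ does not depend on $S$. Fix $\beta\in(1,2d/\gamma^2)$. Uniformly in $S$,
\begin{equation}\label{eq:moments}
\E[\Vol(S)^\beta]+\E[\Diam(S)^{\beta\dg}]+\E[\Cross(S)^{-1}]\le C.
\end{equation}
The first bound is classical \cite{Kah,RV}. For the other two, note that $\sup_{S^*}|g_n-h_\ell(x_S)|$ has a Gaussian tail, uniformly in $S$ by scaling. Then apply III, IV, Proposition~\ref{prop:input} and H\"older's inequality.

By II, $\Vol(S)$ and $\Diam(S)$ are determined by the noise in $5S\times(0,\ell)$. Similarly, $\Cross(S)$ is determined by the noise in
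\begin{equation}\label{eq:Omega}
\Omega_S:=\{y:8\ell<|y-x_S|_\infty<13\ell\}\times(0,\ell).
\end{equation}

\subsection{Gaussian tools}

For deterministic $u\in L^2$ and an event $E$, the Cameron--Martin theorem and Cauchy--Schwarz give
\begin{equation}\label{eq:CM}
\P[W\in E]\ge e^{-\|u\|^2}\,\P[W+u\in E]^2.
\end{equation}
We also use Royen's correlation inequality \cite{Roy}: under a centered Gaussian law, the probability of an intersection of closed symmetric convex sets is at least the product of their probabilities.

The third tool concerns random shifts. Attach to each cube $S\subset[0,1)^d$ an independent standard Gaussian $\omega_S$. We realize $\omega_S$ as the normalized increment over $t\in(\ell_S/2,\ell_S)$ of an independent Brownian motion, and we include these increments of the Brownian motions in the filtration $(\cF_n)$.

\begin{lemma}\label{lem:shift}
Let $k>0$, and let $E$ be an event depending on $(W,\omega)$ and measurable with respect to $\cF_N$. Suppose $\P[E]>e^{-k}$. Then there is a random shift $(u,\theta)$ such that
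\[
\|u\|^2+\sum_S\theta_S^2\le8k\quad\text{a.s.},\qquad\P[(W+u,\omega+\theta)\in E]\ge\tfrac34 .
\]
Moreover, $u\one_{t>2^{-n}}$ and the $\theta_S$ of level less than $n$ are $\cF_n$-measurable for every $n$.
\end{lemma}

\begin{proof}
In the time variable $1-t$, the noise is a sequence $B$ of independent Brownian motions on a bounded interval. For bounded Borel $F$, the Bou\'e--Dupuis formula \cite{BD,BDM} states that
\[
\log\E[e^{F(B)}]=\sup_v\E\Big[F\Big(B+\int_0^\cdot v\Big)-\tfrac12\|v\|^2\Big],
\]
where $v$ ranges over square-integrable predictable $\ell^2$-valued processes. Take $F=4k\one_E$. The left side exceeds $3k$, so the expectation on the right exceeds $3k$ for some $v$. The variable inside it is at most $4k$, and it is positive only if the shifted noise lies in $E$ and $\|v\|^2<8k$. This event therefore has probability at least $3/4$. Stop $v$ when its energy reaches $8k$.
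\end{proof}

\section{Upper bound for the volume}\label{sec:upper}

The goal of this section is the following estimate.

\begin{prop}\label{prop:upper}
There is $C>0$ such that the following holds for all $k\ge C$. Let $\mathsf S$ be a cube of level $m$, and let $g$ be a deterministic $C^2$ function with $[g]_{\mathsf S}\le\sqrt k$. Put $\sh=\fh_{m,\infty}+g$ and $X=\ell_{\mathsf S}^{\xi Q}e^{\xi g(x_{\mathsf S})}$. With probability at least $1-e^{-k}$,
\begin{equation}\label{eq:upper}
\mu_\sh(A)\le C\Psi(k)\max\{\diam_\sh A,\ e^{-k}X\}^\dg\qquad\text{for all Borel }A\subset\mathsf S^*.
\end{equation}
\end{prop}

Since $\gamma=\xi\dg$, the event \eqref{eq:upper} is unchanged when a constant is added to $g$.

Throughout the section, $S_0$ is a cube of level $m$, $g$ is a deterministic $C^2$ function, and
\[
Y_n:=\fh_{m,n}+g-nQ\log2,\qquad n\ge m.
\]
Thus $\mu_\sh=\lim_n2^{dn}e^{\gamma Y_n}dx$. For $S$ of level $n$ we write $Y_S=Y_n$. We will usually assume that
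\begin{equation}\label{eq:initial}
\ell_{S_0}^j|\nabla^jY_m|\le\sqrt k\quad\text{on }50S_0,\qquad j=1,2.
\end{equation}
Let $M$ be a large constant, to be chosen in Lemma~\ref{lem:coins}. A cube $S\subset S_0$ is called
\begin{itemize}
\item \emph{high} if $\inf_{S^*}Y_S\ge-M$;
\item \emph{low} if it is not high and $\sup_SY_S\le0$;
\item \emph{steep} otherwise.
\end{itemize}

\subsection{Shell independence with many centers}

For $\mathbf x=(x_1,\dots,x_k)\in S_0^k$ and $N>m$, let $\cT_N(\mathbf x)$ be the set of cubes of levels $m,\dots,N-1$ that contain some $x_i$. Let $H_N(\mathbf x)$ be the number of high cubes among them.

\begin{lemma}\label{lem:shell}
For $p\in(0,1)$ there is $r_0=r_0(p,M)>0$ with the following property. Suppose that $\mathbf x$ has $\ell^\infty$-diameter at least $2^{-m-j}$, where $j\ge0$. There is a $\sigma$-algebra $\mathcal G$, with respect to which $H_N(\mathbf x)$ and all $Y_N(x_i)$ are measurable, such that
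\[
\P[\diam_\sh\{x_1,\dots,x_k\}\le r_0\mid\mathcal G]\le p^{H_N(\mathbf x)-C(k+j)}.
\]
Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Call $S\in\cT_N(\mathbf x)$ \emph{clean} if $S^*$ does not contain all the points, and no $x_i$ satisfies $\ell_S<|x_i-x_S|_\infty\le20\ell_S$.

\step{Step 1: At most $C(k+j)$ cubes are not clean.} A cube $S$ with all the points in $S^*$ has level at most $m+j+4$, and there are at most $23^d$ such cubes per level.

For the second condition, choose nested sets $\mathcal N_n\subset\{x_1,\dots,x_k\}$, $n\in\mathbb Z$, each maximal among $2^{-n}$-separated subsets in the $\ell^\infty$ norm. Suppose $S$ has level $n$ and side $\ell$ and violates the second condition. Then two of the points lie within $20\ell$ of $x_S$, at a mutual distance in $(\ell/2,21\ell]$. Their nearest points in $\mathcal N_{n+2}$ are distinct and less than $22\ell$ apart, so they do not both belong to $\mathcal N_{n-5}$. Hence some point within $21\ell$ of $x_S$ first enters the sets $\mathcal N_\cdot$ at a level in $(n-5,n+2]$. Each point plays this role for at most $C$ cubes.

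\step{Step 2: Independence.} Let $\mathcal G$ be generated by the noise outside the union of the sets $\Omega_S$ in \eqref{eq:Omega}, over clean $S$. Fix a clean $S$ of side $\ell$. The spatial projection of $\Omega_S$ is at $\ell^\infty$-distance at least $7\ell$ from every $x_i$. In particular, the noise in $\Omega_S$ does not affect $Y_N(x_i)$.

Let $T\in\cT_N(\mathbf x)$ contain $x_i$. If $\ell_T\ge\ell$, then $Y_T$ does not involve scales $t<\ell$. Suppose instead that $\ell_T\le\ell/2$. The noise at scales $t<\ell$ which affects $Y_T$ on $T^*$ lies within $11.5\ell_T+\ell<7\ell$ of $x_i$. Also, $\Omega_T$ lies within $13.5\ell_T<7\ell$ of $x_i$.

It follows that $H_N(\mathbf x)$, the set of high cubes in $\cT_N(\mathbf x)$, and the $Y_N(x_i)$ are $\mathcal G$-measurable. Moreover, $\Omega_S\cap\Omega_T=\emptyset$ for clean cubes of different levels. This also holds for cubes of equal level whose centers are at least $27\ell$ apart.

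\step{Step 3: Crossings.} By \eqref{eq:moments}, choose $\epsilon>0$ with $\P[\Cross(S)\le\epsilon]\le p^{27^d}$ for all $S$. Set $r_0=e^{-\xi M}\epsilon$. Among the clean high cubes we can select, $\mathcal G$-measurably, a proportion at least $27^{-d}$ for which the sets $\Omega_S$ are disjoint.

For each selected $S$, one of the points lies in $S$ and another lies outside $S^*$. By Weyl scaling their distance is at least $e^{-\xi M}\Cross(S)$. So if the diameter of the points is at most $r_0$, then $\Cross(S)\le\epsilon$ for every selected $S$. Given $\mathcal G$, these events are independent and have their unconditional probabilities. Step 1 now gives the bound.
\end{proof}

\subsection{Counting steep cubes}

The next lemma is deterministic, and its constants depend only on $d$. In the application, $a$ will measure the noise and $b$ will measure a shift.

\begin{lemma}\label{lem:steep}
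Let $M$ be sufficiently large and $k\ge2$. Let $(Y_n)_{n\ge m}$ be any $C^2$ functions satisfying \eqref{eq:initial}. Let $\cT$ be a finite family of cubes in $S_0$ that is closed under taking ancestors within $S_0$. Suppose that $a,b:\cT\to[0,\infty)$ satisfy $\sum_Tb(T)^2\le k$ and
\[
\se(T):=\|Y_{n+1}-Y_n\|_T\le a(T)+b(T)\qquad\text{for $T\in\cT$ of level $n$}.
\]
Then there are $c,C>0$, depending only on $d$, such that the number of steep cubes in $\cT$ is at most
\begin{equation}\label{eq:steep}
C\Psi(k)+C\sum_{T\in\cT}a(T)^{2d}\,\one\Big\{a(T)^2\ge cM\big(M+\sup_{T^*}|Y_T|\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Call $T$ \emph{noisy} if the indicator in \eqref{eq:steep} equals one, where $c$ is small enough for the steps below. Add the parent $\hat S$ of $S_0$ to $\cT$, and let $Y_{m-1}$ be the constant $Y_m(x_{S_0})$. Put $a(\hat S)=0$ and $b(\hat S)=\se(\hat S)\le C\sqrt k$. Now $\sum b^2\le Ck$. All sums over ancestors stop at $\hat S$. Define
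\[
\sigma(T):=\ell_T|\nabla Y_T(x_T)|,\qquad w(T):=\ell_T^2\sup_{T^*}|\nabla^2Y_T|.
\]
Writing $Y_T$ as a sum of increments gives
\begin{equation}\label{eq:hess}
w(T)\le\sum_{l\ge1}4^{-l}\se(T^{(l)}).
\end{equation}

\step{Step 1: Attaching steep cubes to ancestors.} Let $S\subset S_0$ be a steep cube of $\cT$. Choose $z\in S^*$ maximizing $|\nabla Y_S|$, and put $v=\nabla Y_S(z)$ and $s_i=2^i\ell_S|v|$. On $S^*$ the function $Y_S$ has a zero and oscillates by at least $M$. Hence
\[
s_0\ge cM\ge1,\qquad\sup_{S^*}|Y_S|\le Cs_0.
\]
Fix a small $\delta=\delta(d)>0$. Say that $S$ is \emph{attached} to $T=S^{(i)}$ if
\begin{equation}\label{eq:attach}
\sum_{j=1}^i\frac{\se(S^{(j)})}{s_j}\le\delta\qquad\text{and}\qquad w(T)\le\delta s_i.
\end{equation}
The first condition gives $|\nabla Y_T(z)-v|\le\delta|v|$ and $|Y_T(z)|\le Cs_i$. Together with the second, it yields
\begin{equation}\label{eq:flat}
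\sup_{T^*}|\nabla Y_T-v|\le C\delta|v|,\qquad\tfrac12s_i\le\sigma(T)\le2s_i,\qquad\sup_{T^*}|Y_T|\le Cs_i.
\end{equation}
In particular, no cube is attached to $\hat S$.

\step{Step 2: Packing.} We claim that for every $T$,
\begin{equation}\label{eq:pack}
\#\{S:S\text{ is attached to }T\}\le C\sigma(T)^{d-1}.
\end{equation}
Put $v_T=\nabla Y_T(x_T)$, and choose a coordinate vector $e$ with $|v_T\cdot e|\ge|v_T|/\sqrt d$. Let $S,S'$ be attached to $T$ at the same depth $i$, with $x_{S'}-x_S=te$ and $t>0$. By \eqref{eq:flat},
\[
|Y_T(x_{S'})-Y_T(x_S)|\ge\frac{t|v_T|}{2\sqrt d}.
\]
Consider the increment $Y_{n+1}-Y_n$, where $n$ is the level of $S^{(j)}$ and $1\le j\le i$. Its values at $x_S$ and $x_{S'}$ differ by at most
\[
t\,\big(\se(S^{(j)})+\se(S'^{(j)})\big)/\ell_{S^{(j)}}.
\]
Indeed, use the gradient bound if $t\le\ell_{S^{(j)}}$, and the bound on the values otherwise. By \eqref{eq:attach}, these differences sum to at most $4\delta t|v_T|$.

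On the other hand, $|Y_S(x_S)|$ and $|Y_S(x_{S'})|$ are at most $C\ell_S|v_T|$. As $\delta$ is small, we conclude that $t\le C\ell_S$. So each of the $2^{(d-1)i}$ columns in direction $e$ contains at most $C$ attached cubes of depth $i$. Only depths with $2^i\le s_i\le2\sigma(T)$ occur, and \eqref{eq:pack} follows.

\medskip
For each steep $S$, let $i_*\ge0$ be the first index such that $S$ is not attached to $S^{(i_*)}$. We distinguish two cases according to the size of
\[
\Sigma:=\sum_{1\le j<i_*}\se(S^{(j)})/s_j.
\]

\step{Step 3: Cubes with $\Sigma\ge\delta/2$.} Suppose first that $\sum_{1\le j<i_*}a(S^{(j)})/s_j\ge\delta/4$. Since $\sum_j\sqrt{s_0/s_j}\le C$, some $T=S^{(j)}$ with $j<i_*$ has $a(T)^2\ge cs_0s_j$. By \eqref{eq:flat}, $T$ is noisy and $\sigma(T)\le Ca(T)^2$. By \eqref{eq:pack}, the number of these cubes $S$ is bounded by the second term in \eqref{eq:steep}.

Otherwise $\sum_{1\le j<i_*}b(S^{(j)})/s_j\ge\delta/4$. As $b\le C\sqrt k$, the indices with $s_j>C'\sqrt k$ contribute at most $\delta/8$, for a large constant $C'$. Applying Cauchy--Schwarz to the remaining indices,
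\[
\Big(\frac\delta8\Big)^2\le\Big(\sum_{1\le j<i_*}\frac{b(S^{(j)})^2}{s_j^{d-1}}\Big)\Big(\sum_{j:\,s_j\le C'\sqrt k}s_j^{d-3}\Big)\le C\,\frac{\Psi(k)}k\sum_{T:\,S\text{ attached to }T}\frac{b(T)^2}{\sigma(T)^{d-1}}.
\]
The last inequality uses that $(s_j)$ is geometric and $s_0\ge1$. Sum over these cubes $S$ and use \eqref{eq:pack}. Their number is at most $Ck^{-1}\Psi(k)\sum_Tb(T)^2\le C\Psi(k)$.

\step{Step 4: Cubes with $\Sigma<\delta/2$.} Put $R=S^{(i_*)}$. Either $\se(R)\ge\delta s_{i_*}/2$ or $w(R)>\delta s_{i_*}$. In both cases, by \eqref{eq:hess},
\[
\Theta:=\max_{l\ge0}2^{-7l/4}\se(R^{(l)})\ge cs_{i_*}\ge cM.
\]
In particular $\Theta\ge1$ when $M$ is large. Let $U=R^{(l)}$ attain the maximum, and charge $S$ to $U$.

Given $U$ and $l$, the value $\Theta=2^{-7l/4}\se(U)$ is determined, and there are $2^{dl}$ choices of $R$. Either $S=R$, or $S$ is attached to a child $R'$ of $R$ with $\sigma(R')\le C\Theta$. Put $q=\max\{2,d-1\}$ and note that $7q/4>d$. By \eqref{eq:pack}, the number of cubes charged to $U$ is at most
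\[
C\sum_{l\ge0}2^{dl}\big(2^{-7l/4}\se(U)\big)^q\le C\se(U)^q.
\]
The cubes $U$ with $b(U)\ge a(U)$ therefore receive at most $C\sum b^q\le Ck^{q/2}\le C\Psi(k)$ charges in total.

It remains to check that a charged cube $U$ with $a(U)>b(U)$ is noisy. We have
\begin{align*}
|Y_U(z)|&\le Cs_{i_*}+\sum_{l'\le l}\se(R^{(l')}),\\
\ell_U|\nabla Y_U(z)|&\le2^{l+1}s_{i_*}+\sum_{l'\le l}2^{l-l'}\se(R^{(l')}),\\
w(U)&\le\sum_{l'>l}4^{l-l'}\se(R^{(l')}).
\end{align*}
Since $\se(R^{(l')})\le2^{7l'/4}\Theta$ for all $l'$, each right side is at most $C\se(U)$. Thus $\sup_{U^*}|Y_U|\le Ca(U)$. Also $a(U)\ge\Theta/2\ge cM$. Hence $U$ is noisy, and it receives at most $Ca(U)^{2d}$ charges.
\end{proof}

\subsection{The mass surviving independent coin flips}

Give each cube in $S_0$ an independent coin, which is \emph{lucky} with probability $p$. A cube is \emph{alive} if all its high strict ancestors within $S_0$ have lucky coins. Put
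\[
\tilde\mu_N:=2^{dN}\min\{e^{\gamma Y_N},1\}\,dx,\qquad Z_N:=\sum_{S\text{ alive of level }N}\tilde\mu_N(S).
\]

\begin{lemma}\label{lem:coins}
There are constants $M$, $p\in(0,1)$ and $C$ such that, for all integers $k\ge2$ and $N>m$, condition \eqref{eq:initial} implies $\E[Z_N^k]\le(C\Psi(k))^k$.
\end{lemma}

\begin{proof}
The statement does not involve the metric, so by scaling we may take $S_0=[0,1)^d$. Declare the coin of $S$ lucky if $\omega_S>\tau$, for a large constant $\tau$. Fix $\lambda$ with $\gamma<\lambda<\min\{2\gamma,2d/\gamma\}$, and let
\[
\Phi(y):=\min\{e^{\gamma y},1\}+\min\{e^{\lambda y},1\}.
\]
Let $V(S)$ be the average of $\Phi(Y_S)$ over $S$, and let $\Delta(S)$ be the average of $\min\{e^{\lambda Y_S},1\}$. Let $V_n$ be the sum of $V(S)$ over alive cubes of level $n$. Then $Z_N\le V_N$ and $V_0\le2$.

In Steps 1 and 2 we fix an adapted shift $(u,\theta)$ of energy at most $8k$, as in Lemma~\ref{lem:shift}. All the above quantities are evaluated on the shifted noise, and we show that
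\begin{equation}\label{eq:first}
\E[V_N]\le C\Psi(k).
\end{equation}
We have
\[
Y_{n+1}=Y_n+\eta_n+f_n-Q\log2.
\]
Here $\eta_n=\fh_{n,n+1}$ is built from the unshifted noise and is independent of $\cF_n$. The function $f_n$ is given by the same integral with $u(y,t)\,dy\,dt$ in place of $W$. The function $Y_n$ and the alive cubes of level $n$ are $\cF_n$-measurable. For $T$ of level $n$, put
\[
a(T)=Q+\|\eta_n\|_T,\qquad b(T)=\|f_n\|_T.
\]
By Cauchy--Schwarz, $b(T)^2\le C\int_{\ell_T/2}^{\ell_T}\int_{24T}u^2$. Hence $\sum_Tb(T)^2\le Ck$.

\step{Step 1: One level.} For every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:Phi}
\Phi(y+f)\le\Phi(y)+\epsilon e^{\lambda y}+C_\epsilon f^2\qquad\text{for all }y,f\in\R.
\end{equation}
This is clear if $f\le0$ or $f\ge1$. If $0<f<1$, the increase of $\Phi$ is at most
\[
Cf\min\{e^{\gamma y},1\}\le\epsilon\min\{e^{2\gamma y},1\}+C_\epsilon f^2,
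\]
and \eqref{eq:Phi} follows because $\lambda<2\gamma$. Next,
\[
2^d\,\E\big[e^{\alpha(\eta_n(x)-Q\log2)}\big]=2^{(\alpha-\gamma)(\alpha-2d/\gamma)/2}.
\]
This equals $1$ for $\alpha=\gamma$ and is less than $1$ for $\alpha=\lambda$.

Let $S$ be alive of level $n$, and let $V'(S)\le2^{d+1}$ be the contribution of its children to $V_{n+1}$. If $S$ is low, the preceding identity and \eqref{eq:Phi} with small $\epsilon$ give
\[
\E[V'(S)\mid\cF_n]\le V(S)-c_0\Delta(S)+C\,\E[b(S)^2\mid\cF_n],
\]
where $c_0\in(0,1)$ does not depend on $M$.

If $S$ is high, then $V(S)\ge\Delta(S)+e^{-\gamma M}$. Its shifted coin can be lucky only if $\omega_S>\tau-1$ or $\theta_S\ge1$. Choose $\tau=\tau(M)$ with $2^{d+1}\P[\omega_S>\tau-1]\le e^{-\gamma M}$. Then
\[
\E[V'(S)\mid\cF_n]\le V(S)-\Delta(S)+2^{d+1}\E[\theta_S^2\mid\cF_n].
\]
If $S$ is steep, we simply use $V'(S)\le V(S)-\Delta(S)+2^{d+1}$.

\step{Step 2: Summing over levels.} Let $\cT$ be the finite family of alive cubes of level less than $N$. By Step 1,
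\begin{equation}\label{eq:sum}
\E[V_N]+c_0\,\E\sum_{T\in\cT}\Delta(T)\le Ck+2^{d+1}\,\E\,\#\{S\in\cT:S\text{ is steep}\}.
\end{equation}
Apply Lemma~\ref{lem:steep} with $Ck$ in place of $k$. For $T$ of level $n$, the variable $a(T)$ is independent of $\cF_n$ and has a Gaussian tail by \eqref{eq:tails}. So the $T$-th summand in \eqref{eq:steep} has conditional expectation at most
\[
C\exp\Big(-cM\big(M+\sup_{T^*}|Y_T|\big)\Big)\le Ce^{-cM^2}\Delta(T),
\]
provided that $cM\ge\lambda$. The constants here do not depend on $M$. We now fix $M$ so large that these terms are absorbed by the left side of \eqref{eq:sum}. This also fixes $\tau$ and $p$, and proves \eqref{eq:first}.

\step{Step 3: Moments.} Return to the unshifted noise. If $\P[V_N>v]>e^{-k}$, then Lemma~\ref{lem:shift} and \eqref{eq:first} give $3v/4\le C\Psi(k)$. Condition \eqref{eq:initial} remains true when $k$ is increased. Hence $\P[V_N>C\Psi(jk)]\le e^{-jk}$ for all integers $j\ge1$, and
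\[
\E[V_N^k]\le(C\Psi(k))^k\sum_{j\ge0}\big((j+1)^de^{-j}\big)^k\le(C'\Psi(k))^k.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Take $M$ and $p$ from Lemma~\ref{lem:coins}, and $r_0$ from Lemma~\ref{lem:shell}.

\step{Step 1: One radius.} Let $k\ge2$ be an integer. Assume \eqref{eq:initial} and $\sup_{S_0}Y_m\le C_1k$, for a fixed constant $C_1$. We claim that with probability at least $1-2e^{-k}$,
\begin{equation}\label{eq:one}
\mu_\sh(A)\le C\Psi(k)\qquad\text{for all Borel $A\subset S_0$ with }\diam_\sh A\le r_0/2,
\end{equation}
where $C$ may depend on $C_1$.

By \eqref{eq:tails} and \eqref{eq:moments}, a cube $T\subset S_0$ of level $m+j$ satisfies
\[
\E[\mu_\sh(T)^\beta]\le e^{Ck}\,2^{-j(\beta\gamma Q-\beta^2\gamma^2/2)}.
\]
Our choice of $\beta$ gives $\beta\gamma Q-\beta^2\gamma^2/2>d$. So we can choose an integer $j\le Ck$ such that, with probability at least $1-e^{-k}$, all these cubes have mass at most $1$. Call this event $E$.

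Let $J_N$ be the $\tilde\mu_N^{\otimes k}$-measure of the set of tuples in $S_0^k$ with $D_\sh$-diameter at most $r_0$ and $\ell^\infty$-diameter greater than $2^{-m-j}$. Given the field, the probability that all points of $\mathbf x$ lie in alive cubes of level $N$ is exactly $p^{H_N(\mathbf x)}$. By Lemmas~\ref{lem:shell} and~\ref{lem:coins},
\begin{align*}
\E[J_N]&\le p^{-Ck}\int_{S_0^k}\E\Big[p^{H_N(\mathbf x)}\prod_{i=1}^k2^{dN}\min\{e^{\gamma Y_N(x_i)},1\}\Big]d\mathbf x\\
&=p^{-Ck}\,\E[Z_N^k]\le(C\Psi(k))^k.
\end{align*}
By Fatou's lemma and Markov's inequality, $J:=\liminf_NJ_N$ is at most $(eC\Psi(k))^k$ with probability at least $1-e^{-k}$.

By \eqref{eq:max}, $Y_N\le0$ on $S_0$ for large $N$, so $\tilde\mu_N\to\mu_\sh$ weakly on $S_0$. Given $A$ as in \eqref{eq:one}, let $A'$ be the intersection of $\operatorname{int}S_0$ with the open $r_0/4$-neighborhood of $A$ in the metric $D_\sh$. The tuples in $(A')^k$ of $\ell^\infty$-diameter greater than $2^{-m-j}$ form an open set. Hence, on $E$,
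\[
J\ge\mu_\sh(A')^k-3^{d(k-1)}\mu_\sh(A').
\]
It follows that either $\mu_\sh(A')\le2\cdot3^d$ or $\mu_\sh(A')^k\le2J$. This proves \eqref{eq:one}.

\step{Step 2: All radii.} Let $\mathsf S$, $g$ and $k$ be as in the proposition. Let $S_0$ be one of the $23^d$ cubes of level $m$ that cover $\mathsf S^*$, and let $r=e^iX$ for an integer $|i|\le k+1$. Subtract $\xi^{-1}\log(2r/r_0)$ from $g$. This turns the radius $r$ into $r_0/2$, and the hypotheses of Step 1 hold with $2\lceil k\rceil$ in place of $k$.

A union bound over $S_0$ and $i$ gives \eqref{eq:upper} for all sets of diameter at most $e^kX$, outside an event of probability at most $Cke^{-2k}$. Larger sets are handled by the bound $\E[\mu_\sh(\mathsf S^*)]\le Ce^{C\sqrt k}X^\dg$. It shows that $\mu_\sh(\mathsf S^*)\le(e^kX)^\dg$ outside an event of probability at most $Ce^{C\sqrt k-2k}$. For large $k$ these two probabilities sum to at most $e^{-k}$.\qed

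\section{Lower bound for the volume}\label{sec:lower}

In this section we define cliffs, bound their probability from below, and show that they produce heavy sets of small diameter. For a large integer $L$, let
\[
I(L):=\begin{cases}L,& d=2,\\ L^2/\log L,& d=3,\\ L^2,& d\ge4,\end{cases}\qquad\text{so that}\qquad\Psi(I(L))\asymp L^{d-1}.
\]
Fix $K$ such that $(\xi K-d+1)(1-1/\beta)\ge d$. Given a cube $S$, put
\[
S_{j,i}:=S+\ell_S(j,i),\qquad j\in\{0,\dots,L\},\quad i\in\{0,\dots,L-1\}^{d-1}.
\]
Let $x_{j,i}$ be the center of $S_{j,i}$, and let $\Lambda(S):=\bigcup_{j,i}3S_{j,i}$. We call $(S_{j,i})_j$ the $i$-th \emph{row}. The constant $C_0$ below is fixed in Lemma~\ref{lem:cliff}.

\begin{definition}\label{def:cliff}
A continuous function $F$ is a \emph{cliff at $S$ of height $H$} if the following hold.
\begin{enumerate}
\item For at least $L^{d-1}/C_0$ rows $i$, there is $j(i)$ such that $F\ge H-C_0$ on $S_{j(i),i}$ and
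\[
\sum_{j=0}^{j(i)}\exp\Big(\xi\big(\sup_{3S_{j,i}}F-H\big)\Big)\le C_0.
\]
\item $F\le H-K\log L$ on $3S_{0,i}$ for every $i$.
\item $\osc_{3S}F\le C_0$.
\end{enumerate}
\end{definition}

\subsection{The probability of a cliff}

\begin{lemma}\label{lem:cliff}
There are $C_0,C_2>0$ such that the following holds for all large $L$. Let $2^{n-m}\ge L$, let $S$ have level $n$, and let $\rho$ be either $0$ or $\rho^x_{m,n}$ with $x\in S$. Then
\[
\P[\fh_{m,n}+\rho\text{ is a cliff at }S]\ge e^{-C_2I(L)}.
\]
If $\rho=0$, we may also require that the height satisfies $|H|\le C_2(\sqrt L+\sqrt{n-m})$.
\end{lemma}

\begin{proof}
Rescale and translate so that $\ell_S=1$ and $x_S=0$. Let $\chi$ be the rescaled field, which contains all the scales $t\in(1,L)$, and let $G=\chi+\rho$. By \eqref{eq:tails} and \eqref{eq:incr}, if two lattice cubes $T,T'$ have centers at distance $s$, then
\begin{equation}\label{eq:pair}
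\P\Big[\sup_{3T'}|\chi-\chi(x_T)|>a\Big]\le C\exp\Big(-\frac{ca^2}{\log(2+s)}\Big).
\end{equation}
By \eqref{eq:rho}, $|\rho(z)-\rho(z')|\le C\log(2+|z-z'|)$.

We will find a deterministic $u$ with $\|u\|^2\le CI(L)$, and an event of probability at least $e^{-CI(L)}$ on which $F=G+f$ is a cliff. Here $f$ is the function added to $\chi$ by the shift $u$. The lemma then follows from \eqref{eq:CM}. Put $\kappa_0=\int\mathfrak K$.

\step{Case 1: $d\ge3$.} For a probability density $\pi$ on $[\sqrt L,L]$, let
\[
u(y,t)=\kappa_0^{-1}t^{-\frac{d-1}2}\pi(t)\,y_1\one\{|y_1|\le3t,\ |y|_\infty\le4L\}.
\]
Since $\mathfrak K$ is radial, $f(z)=z_1$ whenever $z\in\Lambda(S)$ and $|z_1|\le2\sqrt L$. Also,
\[
\|u\|^2\le CL^{d-1}\int t^{4-d}\pi(t)^2\,dt.
\]
For $d=3$ take $\pi(t)=2/(t\log L)$, and for $d\ge4$ take $\pi$ uniform on $[L/2,L]$. In both cases $\|u\|^2\le CI(L)$.

Let $L'=\lfloor\sqrt L\rfloor$. Call a pair $(j,i)$ with $L'/2\le j\le L'$ \emph{tame} if
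\[
\sup_{3S_{j',i}}|G-G(x_{j,i})|\le C_3+\tfrac12|j-j'|\qquad\text{for all }j'.
\]
By \eqref{eq:pair}, each pair is tame with probability at least $0.9$ if $C_3$ is large. By Markov's inequality, \eqref{eq:pair} and a union bound, the following hold together with probability at least $1/2$:
\begin{itemize}
\item at least half of the pairs are tame;
\item $\osc_{\Lambda(S)}G\le C\log L$ and $\osc_{3S}G\le C$;
\item $|\chi(0)|\le C\sqrt{n-m}$.
\end{itemize}
On this event there are at least $L'L^{d-1}/4$ tame pairs, and their values $F(x_{j,i})$ lie in an interval of length $2L'$. Hence some interval $[H,H+1]$ contains at least $cL^{d-1}$ of these values.

If $(j,i)$ is tame and $j'\le j$, then
\[
\sup_{3S_{j',i}}F\le F(x_{j,i})+C_3+\tfrac32-\tfrac12(j-j').
\]
So each row contributes at most $C$ of the values in $[H,H+1]$, and property 1 of Definition~\ref{def:cliff} holds. On $3S_{0,i}$ we have $F\le H-L'/2+C\log L$, which gives property 2 for large $L$. Property 3 and the bound on $H$ are immediate.

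\step{Case 2: $d=2$.} For a large constant $A$, let
\[
u(y,t)=A\kappa_0^{-1}t^{-3/2}\one\{|y_1-L|\le2t,\ |y|_\infty\le4L,\ 1<t<L\}.
\]
Then $\|u\|^2\le CA^2L$. For $z\in\Lambda(S)$, the scale $t$ contributes between $0$ and $A\,dt/t$ to $f(z)$. It contributes exactly $A\,dt/t$ if $t\ge|z_1-L|$, and nothing if $3t\le|z_1-L|$. Thus
\begin{equation}\label{eq:ridge}
f(z)=A\log L-A\log(1+|z_1-L|)+O(A)\qquad\text{on }\Lambda(S).
\end{equation}
Consider the following closed symmetric convex constraints on $\chi$.
\begin{enumerate}
\item[(a)] For $1\le i<L$, with $2^q$ the largest power of $2$ dividing $i$: $|\chi(x_{L,i})-\chi(x_{L,i-2^q})|\le(q+1)^{-2}$.
\item[(b)] For each row $i$: $\sup_{3S_{j,i}}|\chi-\chi(x_{L,i})|\le C_3\log(2+L-j)$ for all $j$.
\item[(c)] $\osc_{3S}\chi\le C_3$ and $|\chi(x_{L,0})|\le C_3\sqrt{n-m}$.
\end{enumerate}
By \eqref{eq:incr}, a constraint in (a) has probability at least $c(q+1)^{-5/2}$, and there are at most $L2^{-q}$ of them for each $q$. By \eqref{eq:pair}, the constraint (c) and each of the $L$ constraints in (b) have probability at least $1/2$ if $C_3$ is large. By the correlation inequality, they all hold with probability at least $e^{-CL}$.

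Removing the binary digits of $i$ one at a time, (a) gives $|\chi(x_{L,i})-\chi(x_{L,0})|\le2$. By \eqref{eq:rho}, the values $\rho(x_{L,i})$ differ from each other by at most $C$. Put $H=F(x_{L,0})$. Then (b) and \eqref{eq:ridge} give $F\ge H-CA$ on $S_{L,i}$ and
\[
\sup_{3S_{j,i}}F\le H+CA-(A-C)\log(2+L-j),
\]
with $C$ independent of $A$. Choose $A$ with $A-C>\max\{K,2/\xi\}$. Then properties 1 and 2 hold with $j(i)=L$. Property 3 and the bound on $H$ follow from (c) and \eqref{eq:ridge}.
\end{proof}

\subsection{Cliffs produce heavy sets}

\begin{lemma}\label{lem:heavy}
Let $F$ be a deterministic cliff of height $H$ at a cube $S$ of level $n$. There is an event, determined by $\fh_{n,\infty}$ on $\Lambda(S)$ and of probability at least $1-CL^{d-1-\xi K}$, on which the following holds. There is a union of cubes $A$ with $S\subset A\subset\Lambda(S)$ such that, for every continuous $f$ with $\osc_{\Lambda(S)}f\le1$, the field $\sh=\fh_{n,\infty}+F+f$ satisfies
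\[
\diam_\sh A\le CR,\qquad\mu_\sh(A)\ge cL^{d-1}R^\dg,\qquad\text{where }R=\ell_S^{\xi Q}e^{\xi(H+f(x_S))}.
\]
In particular, $\mu_\sh(A)\ge cL^{d-1}(\diam_\sh A)^\dg$.
\end{lemma}

\begin{proof}
Call one of the rows in property 1 \emph{good} if
\[
\Vol(S_{j(i),i})\ge c_1\qquad\text{and}\qquad\sum_{j=0}^{j(i)}\exp\Big(\xi\big(\sup_{3S_{j,i}}F-H\big)\Big)\Diam(S_{j,i})\le c_1^{-1}.
\]
By \eqref{eq:moments} and Markov's inequality, each of these rows is good with probability at least $1/2$ if $c_1$ is small. Rows whose indices are at mutual $\ell^\infty$-distance at least $5$ are independent. By Hoeffding's inequality, there are at least $cL^{d-1}$ good rows outside an event of probability $e^{-cL}$. By Markov's inequality, $\sum_i\Diam(S_{0,i})\le L^{\xi K}$ outside an event of probability $CL^{d-1-\xi K}$.

Assume both bounds, and let $A$ be the union of $S$ and the cubes $S_{j(i),i}$ of the good rows. By Weyl scaling and property 2, the set $\bigcup_iS_{0,i}$ has diameter at most $CR$. Each good row joins this set to every point of $S_{j(i),i}$ by a path of length at most $CR$. Finally,
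\[
\mu_\sh(S_{j(i),i})\ge c\,\ell_S^{\gamma Q}e^{\gamma(H+f(x_S))}=cR^\dg.\qedhere
\]
\end{proof}

When $F$ is random, we choose the height and the rows measurably and apply the lemma conditionally on $F$.

\section{Proofs of the main results}\label{sec:proofs}

We now combine Proposition~\ref{prop:upper} with Lemmas~\ref{lem:cliff} and~\ref{lem:heavy}. In Sections~\ref{sec:pf2} and~\ref{sec:pf3} we may assume, after enlarging the probability space, that $\sh=\fh_{0,\infty}+f$ with $f$ continuous.

\subsection{The upper tail: proof of Theorem~\ref{thm:tail}}

\step{Step 1: Upper bound.} Let $j$ be a large integer and $\mathsf S=[0,2^j)^d$, and write $h=\fh_{-j,\infty}+g_{-j}$. The Gaussian variable $g_{-j}(0)$ has variance $O(j)$. By \eqref{eq:tails} and \eqref{eq:moments}, with probability at least $1-Ce^{-cj}$,
\[
[g_{-j}]_{\mathsf S}\le\sqrt j,\qquad\sup_{\mathsf S^*}|g_{-j}|\le\tfrac12jQ\log2,\qquad\Cross(\mathsf S)\ge2^{-j\xi Q/4}.
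\]
On this event the $D_h$-distance between $\partial(20\mathsf S)$ and $\partial(22\mathsf S)$ exceeds $1$, so $\cB_1(0;D_h)\subset\mathsf S^*$. Also $X=2^{j\xi Q}e^{\xi g_{-j}(x_{\mathsf S})}\le e^{C_4j}$ for a constant $C_4\ge1$.

Modulo constants, $g_{-j}$ is independent of $\fh_{-j,\infty}$. We may therefore apply Proposition~\ref{prop:upper} conditionally, with $k=C_4j$. This gives $\P[V>C\Psi(C_4j)]\le Ce^{-cj}$, which implies the first inequality of the theorem.

\step{Step 2: Lower bound.} Let $L$ be large, $n=\lceil3\log_2L\rceil$ and $S=[0,2^{-n})^d$. Then $\Lambda(S)$ lies within distance $CL^{-2}$ of the origin. With probability at least $\frac12e^{-C_2I(L)}$, the field $\fh_{2,n}$ is a cliff at $S$ of height $|H|\le C\sqrt L$ and the event of Lemma~\ref{lem:heavy} occurs. This event depends only on the noise in $\{|y|<1/2\}\times(0,1/4)$.

The field $g_2=h-\fh_{2,\infty}$ is determined by the noise with $t>1/4$ and by the average of $\fh_{2,\infty}$ over the unit sphere. It is therefore independent of the noise just described, and $g_2(0)$ has positive variance. Write $g_2=g_2(0)\zeta+g'$, where $\zeta$ is smooth and deterministic, and $g'$ is smooth and independent of $g_2(0)$. This decomposition shows that for any $|a|\le C\sqrt L$,
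\[
\P\big[|g_2(x_S)-a|\le2,\ \osc_{\Lambda(S)}g_2\le1\big]\ge e^{-CL}.
\]
Apply this with $a=nQ\log2-H-C_5$, where $C_5$ is a large constant, and take $f=g_2$ in Lemma~\ref{lem:heavy}. The resulting set $A$ contains $0$, has $D_h$-diameter less than $1$, and has mass at least $cL^{d-1}$. Since $L\le I(L)$,
\[
\P[V\ge cL^{d-1}]\ge e^{-CI(L)}.
\]
Take $L$ maximal with $CI(L)\le k$ to obtain the second inequality. The moment asymptotics follow by integrating the tail, as in Step 3 of Lemma~\ref{lem:coins}.\qed

\subsection{The heaviest small balls: proof of Theorem~\ref{thm:uniform}}\label{sec:pf2}

\step{Step 1: Upper bound.} Apply Proposition~\ref{prop:upper} with $m=0$, $g=0$ and integer $k$, and use the Borel--Cantelli lemma. Almost surely, for each bounded set and all small $r$, its Borel subsets $A$ with $\diam_{\fh_{0,\infty}}A\le r$ satisfy
\[
\mu(A)\le Cr^\dg\Psi(\log r^{-1}).
\]
For small $r$, the function $f$ oscillates by at most $1$ on each ball $\cB_r(x;D_\sh)$ with $x\in U$. Such a ball has $D_{\fh_{0,\infty}}$-diameter at most $Cre^{-\xi f(x)}$, and its $\mu_\sh$-mass is at most $Ce^{\gamma f(x)}$ times its $\mu$-mass. The factors involving $f(x)$ cancel, and $f$ is bounded on $U$. The upper bound follows.

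\step{Step 2: Lower bound.} It is enough to let $U$ be the interior of a fixed cube. Let $n=2m$ be large, and let $L$ be maximal with $C_2I(L)\le n/4$. Then $L\le Cn$ and $L^{d-1}\asymp\Psi(n)$.

Choose at least $c_U2^{dm}$ cubes $S$ of level $n$ in the middle of $U$, at mutual distances at least $5\cdot2^{-m}$. For each of them, consider the event that $\fh_{m,n}$ is a cliff at $S$ and that the event of Lemma~\ref{lem:heavy} occurs. These events are independent, and each has probability at least $\frac12e^{-n/4}$. Since $2^{dm}\ge2^n$, one of them occurs with probability tending to $1$. By \eqref{eq:tails} and the continuity of $f$, with probability tending to $1$ the function $\fh_{0,m}+f$ oscillates by at most $1$ on all the sets $\Lambda(S)$.

So almost surely, for infinitely many $n$, there is a set $A\subset U$ with $\mu_\sh(A)\ge c\Psi(n)(\diam_\sh A)^\dg$. This set contains a cube of level $n$ and has Euclidean diameter at most $Cn2^{-n}$. Its $D_\sh$-diameter tends to $0$, and by Proposition~\ref{prop:input} and Weyl scaling it is eventually at least $2^{-Cn}$. The ball of radius $2\diam_\sh A$ around a point of $A$ gives the lower bound.\qed

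\subsection{The Hausdorff measure: proof of Theorem~\ref{thm:hausdorff}}\label{sec:pf3}

The gauge is $\phi(r)=r^\dg\Psi(\log\log r^{-1})$, and the proof works for every $d\ge2$. We use the classical combination of a density bound and an economical cover \cite{TW,LG}. In the next two lemmas, balls and diameters refer to $D_{\fh_{0,\infty}}$. We write $\nu$ for its $\phi$-Hausdorff measure.

\begin{lemma}\label{lem:pos}
Almost surely, $\limsup_{r\to0}\mu(\cB_r(x))/\phi(r)\le C$ for $\mu$-almost every $x\in[0,1)^d$. In particular, $\nu([0,1)^d)>0$.
\end{lemma}

\begin{proof}
Let $k_n=K_1\log n$, for a large constant $K_1$. Call a cube $S\subset[0,1)^d$ of level $n$ \emph{regular} if
\begin{enumerate}
\item[(a)] $[\fh_{0,n}]_S\le\sqrt{k_n}$;
\item[(b)] $\|\fh_{n,n+1}\|_S\le\sqrt{k_n}$ and $\Cross(S)\ge e^{-k_n/4}$;
\item[(c)] \eqref{eq:upper} holds for the cube $S$, with $g=\fh_{0,n}$ and $k=k_n$.
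\end{enumerate}
By \eqref{eq:tails}, \eqref{eq:tilt} and \eqref{eq:rho}, the cubes violating (a) have expected total mass at most $Ce^{-ck_n}$.

On the event (a) we have $\mu(S)\le e^{C\sqrt{k_n}}\mu_n(S)\Vol(S)$. Moreover, (b) or (c) fails with conditional probability at most $Ce^{-ck_n}$ given $\cF_n$. By H\"older's inequality and \eqref{eq:moments}, the irregular cubes of level $n$ have expected total mass at most $Ce^{-ck_n}$. This is summable in $n$ if $K_1$ is large. So almost surely, for $\mu$-almost every $x$, the cube $S_n$ of level $n$ containing $x$ is regular for all $n\ge n_1(x)$.

Fix such a point, and let $X_n=2^{-n\xi Q}\exp(\xi\fh_{0,n}(x_{S_n}))$. Increasing $n_1$, we have for $n\ge n_1$
\[
|\log X_{n+1}-\log X_n|\le C\sqrt{k_n},\qquad X_n\le e^{-cn},
\]
where the second bound comes from \eqref{eq:max}. For small $r$, let $n>n_1$ be the first level with $e^{-k_n}X_n\le r$. Then $r\le e^{-k_n+C\sqrt{k_n}}X_n$, and in particular $n\le C\log r^{-1}$.

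By (a) and (b), the distance from $S_n$ to $\partial S_n^*$ is at least $e^{-k_n/4-C\sqrt{k_n}}X_n>r$. So $\cB_r(x)\subset S_n^*$, and (c) gives
\[
\mu(\cB_r(x))\le C\Psi(k_n)r^\dg\le C\phi(r).
\]
The last assertion of the lemma is the mass distribution principle.
\end{proof}

\begin{lemma}\label{lem:fin}
We have $\E[\nu([0,1)^d)]<\infty$.
\end{lemma}

\begin{proof}
Let $N$ be large, $N'=\lfloor\sqrt N\rfloor$, and $n_j=N+jN'$ for $0\le j\le N'$. Let $L$ be maximal with $C_2I(L)\le\frac14\log N$. Then $L\le C\log N$ and $L^{d-1}\asymp\Psi(\log N)$.

\step{Step 1: A partition.} For $j\ge1$, call a cube $S\subset[0,1)^d$ of level $n_j$ \emph{promising} if $\fh_{n_{j-1},n_j}$ is a cliff at $S$ and $\osc_{\Lambda(S)}\fh_{0,n_{j-1}}\le1$. This event belongs to $\cF_{n_j}$. Let $\mathcal P$ be the set of maximal promising cubes. Let $\mathcal R$ be the set of cubes of level $n_{N'}$ in $[0,1)^d$ that lie in no promising cube. Together they partition $[0,1)^d$.

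Let $\mathcal P_1\subset\mathcal P$ consist of the cubes for which the event of Lemma~\ref{lem:heavy} occurs, and let $A_S$ be the corresponding sets. Put $\mathcal U=(\mathcal P\setminus\mathcal P_1)\cup\mathcal R$.

\step{Step 2: The cubes in $\mathcal U$ are negligible.} For $S$ of level $n$, Weyl scaling gives
\begin{equation}\label{eq:diammass}
(\diam S)^\dg\le\exp(\gamma\osc_{3S}\fh_{0,n})\,\mu_n(S)\,\Diam(S)^\dg.
\end{equation}
For promising cubes, the oscillation in \eqref{eq:diammass} is at most $C_0+1$. By H\"older's inequality, \eqref{eq:moments} and the choice of $K$,
\[
\E\big[\Diam(S)^\dg\one_{S\notin\mathcal P_1}\mid\cF_n\big]\le CL^{-d}\qquad\text{on }\{S\in\mathcal P\}.
\]
Since $\mu_n=\E[\mu\mid\cF_n]$ and the cubes of $\mathcal P$ are disjoint, it follows that
\[
\E\sum_{S\in\mathcal P\setminus\mathcal P_1}(\diam S)^\dg\le CL^{-d}\,\E\sum_{S\in\mathcal P}\mu(S)\le CL^{-d}.
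\]

Next fix $x$, and let $S_j$ be the cube of level $n_j$ containing it. Under $\P^x$, the events that $\fh_{n_{j-1},n_j}$ is a cliff at $S_j$ are independent. By Lemma~\ref{lem:cliff}, each has probability at least $N^{-1/4}$. By \eqref{eq:tails} and \eqref{eq:rho}, the oscillation condition fails for a given $j$ with probability at most $C\exp(-c4^{N'}/L^2)$. Hence $\P^x[S_{N'}\in\mathcal R]\le C/N$. By \eqref{eq:diammass}, \eqref{eq:tilt} and Cauchy--Schwarz,
\[
\E\sum_{S\in\mathcal R}(\diam S)^\dg\le CN^{-1/2}.
\]
Altogether, $L^{d-1}\E\sum_{S\in\mathcal U}(\diam S)^\dg\to0$ as $N\to\infty$.

\step{Step 3: The cover.} Almost surely, for large $N$, the diameters of the sets $A_S$ and of the cubes in $\mathcal U$ are uniformly small. By Proposition~\ref{prop:input} and Weyl scaling, they are also at least $2^{-CN}$. Each such diameter $r$ therefore satisfies $\phi(3r)\le CL^{d-1}r^\dg$.

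Select disjoint sets among the $A_S$ greedily, in order of decreasing diameter. Enlarge each selected set $A$ to its closed $(\diam A)$-neighborhood, which has diameter at most $3\diam A$. The enlarged sets cover all the $A_S$, and hence all cubes of $\mathcal P_1$. By Lemma~\ref{lem:heavy},
\[
\sum_{A\text{ selected}}\phi(3\diam A)\le C\sum_{A\text{ selected}}\mu(A)\le C\mu([-1,2]^d).
\]
Add the cubes of $\mathcal U$ to the cover, and let $N\to\infty$. By Step 2 and Fatou's lemma, $\nu([0,1)^d)\le C\mu([-1,2]^d)$ almost surely.
\end{proof}

We finish with a martingale argument, in the spirit of Shamov's characterization of chaos measures \cite{Sha}.

\begin{proof}[Proof of Theorem~\ref{thm:hausdorff}]
For a compact set, the infimum defining Hausdorff measure can be taken over finite covers by finite unions of rational open boxes. So the measure is a measurable function of the metric.

By I and III, $D_{\sh+f}(y,z)/D_\sh(y,z)\to e^{\xi f(x)}$ as distinct points $y,z$ tend to $x$. Also $\phi(ar)/\phi(r)\to a^\dg$ as $r\to0$. Therefore, for continuous $f$,
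\begin{equation}\label{eq:weylH}
\mathcal H^\phi_{\sh+f}=e^{\gamma f}\,\mathcal H_\sh^\phi.
\end{equation}
By IV and stationarity, the measure $\E[\nu]$ is translation invariant. By Lemmas~\ref{lem:pos} and~\ref{lem:fin}, it equals $\kappa\,dx$ for some $\kappa\in(0,\infty)$.

Let $\nu^n=\mathcal H^\phi_{\fh_{n,\infty}}$, which is independent of $\cF_n$. By \eqref{eq:weylH}, $\nu=e^{\gamma\fh_{0,n}}\nu^n$. Taking expectations gives $\E[\nu^n]=2^{-n\gamma^2/2}\kappa\,dx$. Hence, for every cube $S$,
\[
\E[\nu(S)\mid\cF_n]=\kappa\int_S2^{-n\gamma^2/2}e^{\gamma\fh_{0,n}}dx=\kappa\mu_n(S).
\]
Letting $n\to\infty$ gives $\nu(S)=\kappa\mu(S)$ almost surely. There are countably many cubes, so $\nu=\kappa\mu$. The statement for $\sh=\fh_{0,\infty}+f$ follows from \eqref{eq:weylH}.
\end{proof}

\begin{thebibliography}{DFGPS20}\small

\bibitem[AFS20]{AFS} M.~Ang, H.~Falconet and X.~Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25, 2020. arXiv:2001.11467.

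\bibitem[BG20]{BG} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169, 2020.

\bibitem[BD98]{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26, 1998.

\bibitem[BDM08]{BDM} A.~Budhiraja, P.~Dupuis and V.~Maroulas. Large deviations for infinite dimensional stochastic dynamical systems. \emph{Ann. Probab.} 36, 2008.

\bibitem[CZ25]{CZ} A.~A.~Contreras Hip and Z.~Zhuang. Weak exponential metrics for high-dimensional log-correlated Gaussian fields. arXiv:2512.06292, 2025.

\bibitem[DS93]{DS} G.~David and S.~Semmes. \emph{Analysis of and on uniformly rectifiable sets}. American Mathematical Society, 1993.

\bibitem[DDDF20]{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132, 2020.

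\bibitem[DGZ23]{DGZ} J.~Ding, E.~Gwynne and Z.~Zhuang. Tightness of exponential metrics for log-correlated Gaussian fields in arbitrary dimension. arXiv:2310.03996, 2023.

\bibitem[DFGPS20]{DFGPS} J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer and X.~Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem[DRSV17]{DRSV} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Log-correlated Gaussian fields: an overview. In \emph{Geometry, Analysis and Probability}, 2017.

\bibitem[GM20]{GMlocal} E.~Gwynne and J.~Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70, 2020.

\bibitem[GM21]{GM} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem[GS24]{GS} E.~Gwynne and J.~Sung. The Minkowski content measure for the Liouville quantum gravity metric. \emph{Ann. Probab.} 52, 2024.

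\bibitem[Kah85]{Kah} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.

\bibitem[LG22]{LG} J.-F.~Le Gall. The volume measure of the Brownian sphere is a Hausdorff measure. \emph{Electron. J. Probab.} 27, 2022.

\bibitem[MQ20]{MQ} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177, 2020.

\bibitem[RV14]{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11, 2014.

\bibitem[Roy14]{Roy} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.

\bibitem[Sha16]{Sha} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270, 2016.

\bibitem[TW66]{TW} S.~J.~Taylor and J.~G.~Wendel. The exact Hausdorff measure of the zero set of a stable process. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 6, 1966.

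\end{thebibliography}

\end{document}
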